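\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Zar}{\mathrm{Zar}}

\title{Comparison of Weight-Two Motivic Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

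\begin{document}

\begin{abstract}
We prove that on any regular Noetherian scheme, Lichtenbaum's weight-two
complex is the truncation at $1$ of the \'etale motivic complex, and is a
direct summand of it. Next we deduce that it satisfies Hilbert's Theorem 90
and has a Kummer sequence at every prime, so that modulo $p^r$ it is Sato's
complex. Finally we compare it with the complexes of Bloch and Spiess, and
show that it is a dualizing complex on regular arithmetic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

S.~Lichtenbaum \cite{L1} predicted that regular schemes carry complexes of
\'etale sheaves $\Z(n)$, concentrated in degrees $[1,n]$ for $n\ge1$, which are
related to K-theory, have Kummer sequences and satisfy Hilbert's Theorem 90.
In \cite{L2} he built a candidate $\Z(2,X)$ in weight two out of relative
K-theory (Definition \ref{def:L}). For varieties smooth over a field, its
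properties were established by Lichtenbaum \cite{L3} and B.~Kahn \cite{Ka}, and
for fields, S.~Bloch and Lichtenbaum \cite{BlL} compared it with the cycle
complex. On arithmetic surfaces, M.~Spiess \cite{Sp} used $\Z(2,\_)$ at the
generic point to define a dualizing complex $\calK_X$, which C.~Zhong \cite{Zh}
identified with a truncation of Bloch's complex $\Z^c_X$. On semi-stable
schemes, K.~Sato \cite{Sa} constructed the complexes $\mathfrak T_r(n)_X$
expected to be $\Z(n)/p^r$, and B.~Bhatt and A.~Mathew \cite{BM} identified them
with syntomic complexes. Motivic complexes on arbitrary schemes have since been
defined by T.~Bouis \cite{Bo1,Bo2}, extending work of E.~Elmanto and M.~Morrow
\cite{EM}. They give complexes of \'etale sheaves $\Z(n)_X$
(Definition \ref{def:M}).

Over a field, the study of $\Z(2,X)$ rests on the Gersten Conjecture. In mixed
characteristic that conjecture is false, both for $K_3$ \cite{O} and for $K_2$
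with finite coefficients \cite{Fe}. We show that Lichtenbaum's complex is
nevertheless the right one on every regular scheme.

\begin{thm}[Theorem \ref{thm:main}]
Let $X$ be a connected regular Noetherian scheme with generic point
$\eta:\Spec F\to X$. There is a natural isomorphism
$$\Z(2,X)\cong\tau_{\ge1}\Z(2)_X.$$
Moreover, $\Z(2)_X\cong\Z(2,X)\oplus\bigoplus_{i\le0}\eta_*M_i[-i]$, where the
$M_i$ are uniquely divisible Galois modules.
\end{thm}

\begin{thm}[Theorems \ref{thm:kummer} and \ref{thm:H90}]
For $X$ as above, we have $R^3\epsilon_*\Z(2,X)=0$, and for every prime $p$,
$$\Z(2,X)/p^r\cong\Z/p^r(2)_X,$$
the syntomic complex. In particular $\Z(2,X)/p^r\cong\mathfrak T_r(2)_X$ on
Sato's semi-stable schemes.
\end{thm}

\begin{thm}[Theorem \ref{thm:bloch} and Corollary \ref{cor:spiess}]
Let $X$ be regular and connected, of finite type and of dimension $d$ over a
perfect field or a Dedekind domain $D$. Then
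$$\Z(2,X)\cong\tau_{\ge1}\tau_{\le2}\bigl(\Z^c_X(d-2)[-2d]\bigr).$$
If $d=2$, then $\Z(2,X)[4]\cong\calK_X$.
\end{thm}

To prove the first theorem, we write both complexes as quotients of one sheaf of
spectra, whose homotopy sheaves are $K_2$ and $K_3$. In each case one divides by
a subsheaf of $K_3$, and the problem is to show that the two subsheaves agree.
For a strictly henselian regular local ring $A$ with fraction field $F$, this
comes down to the isomorphism
$$K_3^{\ind}(A)\cong K_3^{\ind}(F).$$

That isomorphism has two halves. One is that $H^1(\_,\Z(2))$ takes the same value
on $A$ and $F$. This is a theorem of Y.~Li \cite{Li}, of which we include a short
proof. The other, which is the main step, is that $K_3^{\ind}(A)=H^1(A,\Z(2))$.
We prove it by means of the involution $P\mapsto P^\vee$ of K-theory. It acts by
$-1$ in weight three, while homology stability shows that it acts almost trivially
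on $K_3^{\ind}$. The use of $\GL_2$, diagonal matrices and stable homotopy to study
$K_3^{\ind}$ goes back to Suslin \cite{Su}.

The results are confined to weight two, and we do not prove that the modules $M_i$
vanish. That is the Beilinson--Soul\'e Conjecture in weight two, which remains
open. The splitting shows that the $M_i$ contribute nothing to cohomology in
positive degrees or with finite coefficients.

In Section 2 we recall the two complexes and compare them. In Section 3 we
derive the Kummer sequence and Hilbert's Theorem 90. In Section 4 we turn to the
complexes of Bloch and Spiess and to duality.

\section*{Terminology}
Regular schemes are Noetherian, separated and of finite dimension. The letter $D$
denotes a Dedekind domain of characteristic $0$ with perfect residue fields, and
dimensions over $D$ are counted as in \cite{Ge2,Zh}. Sheaves are \'etale unless we
say otherwise, and $\epsilon$ is the map from the \'etale to the Zariski site.
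Isomorphisms of complexes are taken in the derived category, $C/m$ is the cone of
multiplication by $m$, and $\tau$ denotes truncation in cohomological degree.
Sheaves of spectra are hypercomplete, and $E\langle n\rangle$ is the
$n$-connective cover of $E$.

For a local ring $A$, we write $K_3^{\rm dec}(A)\subset K_3(A)$ for the subgroup
generated by the symbols $\{a,b,c\}$, and $K_3^{\ind}(A)$ for the quotient. Since
$K_2(A)$ is generated by symbols, $K_3^{\rm dec}(A)=K_1(A)\cdot K_2(A)$.

\section{Comparison between Lichtenbaum's Complex and the Motivic Complex}

\noindent\textit{Lichtenbaum's complex.}~~Let $A$ be a regular ring, let
$W=\Spec A[t]$, and let $Z\subset W$ be given by $t(t-1)=0$. A unit $b$ is called
exceptional if $1-b$ is also a unit. For a finite set $B$ of exceptional units,
let $Y_B\subset W$ be the union of the sections $t=b$ for $b\in B$. As $Y_B$ does not
meet $Z$, localization gives a fibre sequence
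\begin{equation}\label{eq:loc}
K'(Y_B)\longrightarrow K(W,Z)\longrightarrow K(W-Y_B,Z).
\end{equation}
By homotopy invariance $K(W,Z)$ is the fibre of the diagonal
$K(A)\to K(A)\times K(A)$, so that
\begin{equation}\label{eq:loop}
K(W,Z)\simeq K(A)[-1].
\end{equation}

\begin{defn}[Lichtenbaum, {\cite[Definition 2.1]{L2}}]\label{def:L}
For $X$ regular, $\Z(2,X)$ is the \'etale sheafification of
$$A\longmapsto\Bigl[\ \varinjlim_BK_2(W-Y_B,Z)\longrightarrow
\varinjlim_BK_1'(Y_B)\ \Bigr],$$
placed in degrees $1$ and $2$. The differential is the boundary map of
\eqref{eq:loc}.
\end{defn}

\noindent\textit{The motivic complex.}~~On smooth $\Z$-algebras, the slice
filtration of the motivic spectrum $\KGL$ gives a multiplicative filtration
$\Fil^nK$. Its graded pieces are $\Z(n)[2n]$, with $\Z(n)$ the Zariski
hypercohomology of Bloch's complex \cite{Ba,Ge1}. We extend $\Fil^nK$ and $\Z(n)$
to all rings by left Kan extension. These functors commute with filtered colimits.
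We write $H^i(A,\Z(n))$ for the cohomology of $\Z(n)(A)$, and $\Z/p^r(n)_X$ for
the syntomic complex on $X_{\et}$, as in \cite{BM}.

\begin{thm}[Bouis, \cite{Bo1} and {\cite[\S2]{Bo2}}]\label{thm:bouis}
Let $A$ be a local ring.

(1) The complex $\Z(n)(A)$ is the truncation $\tau_{\le n}$ of the motivic complex
of \cite{Bo1}. For a field it is Bloch's complex.

(2) The spectrum $\Fil^nK(A)$ is $n$-connective, and it equals
$K(A)\langle n\rangle$ for $0\le n\le2$. Rationally the filtration is split by the
Adams operations, and $H^i(A,\Z(n))_\Q=K_{2n-i}(A)^{(n)}$.

(3) There is a natural isomorphism
$$\Z(n)(A)/p^r\cong\tau_{\le n}R\Gamma_{\et}(\Spec A,\Z/p^r(n)),$$
compatible with symbols.
\end{thm}

\begin{thm}[Bhatt--Mathew, {\cite[\S1]{BM}}]\label{thm:BM}
Let $X$ be regular. The complex $\Z/p^r(n)_X$ lies in degrees $[0,n]$, and its
$n$-th cohomology sheaf is generated by symbols. If $p=0$ on $X$, it is
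$W_r\Omega^n_{X,\log}[-n]$. If $X$ has no $p$-torsion and $j:X[1/p]\to X$ is the
inclusion, then
$$\Z/p^r(n)_X\longrightarrow Rj_*\mu_{p^r}^{\otimes n}$$
is an isomorphism on $\calH^i$ for $i<n$ and is injective on $\calH^n$. It is an
isomorphism if $p$ is invertible. On the semi-stable schemes of \cite{Sa}, we have
$\Z/p^r(n)_X\cong\mathfrak T_r(n)_X$.
\end{thm}

\begin{defn}\label{def:M}
We denote by $\Z(n)_X$ the sheafification of $\Z(n)$ on $X_{\et}$.
\end{defn}

For a local ring $A$, the fibre sequence $\Fil^3K\to\Fil^2K\to\Z(2)[4]$ and
Theorem \ref{thm:bouis}(2) give $K_2(A)\cong H^2(A,\Z(2))$ and an exact sequence
\begin{equation}\label{eq:K3}
H^0(A,\Z(2))\to H^3(A,\Z(3))\to K_3(A)\to H^1(A,\Z(2))\to0.
\end{equation}
Let $N(A)\subset K_3(A)$ be the image of $H^3(A,\Z(3))$. It contains
$K_3^{\rm dec}(A)$, because the filtration is multiplicative.

\medskip
\noindent\textit{Restriction to the generic point.}~~For $i=1,2$, the first part of
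the following lemma is due to Li \cite[Theorems 3.1 and 14.4]{Li}.

\begin{lemma}\label{lem:generic}
Let $A$ be a regular local ring with fraction field $F$.

(1) The map $H^i(A,\Z(2))\to H^i(F,\Z(2))$ is bijective for $i\le1$ and injective
for $i=2$.

(2) For $i\le0$ these groups are uniquely divisible.
\end{lemma}

\begin{proof}
(1) Let $C$ be the cone of $\Z(2)(A)\to\Z(2)(F)$. We have to show that $H^i(C)=0$
for $i\le1$.

The Adams operations act on Quillen's coniveau spectral sequence, and a point $x$
of codimension $c$ contributes $K_m(k(x))^{(2-c)}$ to its part of weight two
\cite[Th\'eor\`eme 4]{So}. This group is zero when $c\ge1$ and $m\ge2$. Hence
$K_m(A)^{(2)}\to K_m(F)^{(2)}$ is injective for $m=2$ and bijective for $m\ge3$.
So $H^i(C)$ is torsion for $i\le1$.

Let $\ell$ be any prime. Theorems \ref{thm:bouis}(3) and \ref{thm:BM} give
$$H^i(\Z(2)(A)/\ell)\cong H^i_{\et}(A[1/\ell],\mu_\ell^{\otimes2})
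\qquad(i\le1),$$
and likewise for $F$. (If $\ell=0$ in $A$, both sides vanish.) If $A[1/\ell]$ is
not zero, it is a normal domain, so the Galois group of $F$ maps onto its
fundamental group. Restriction to $F$ is therefore bijective on $H^0_{\et}$ and
injective on $H^1_{\et}$. It follows that $H^i(C/\ell)=0$ for $i\le0$. The
$\ell$-torsion of $H^i(C)$ is a quotient of $H^{i-1}(C/\ell)$, so $H^i(C)$ is
torsion free for $i\le1$. This proves (1).

(2) It suffices to treat a finitely generated field $F$. The complex
$\Z(2)(F)/\ell$ has no cohomology in negative degrees. So $H^i(F,\Z(2))$ is
uniquely divisible for $i<0$ and torsion free for $i=0$. The divisible group
$H^0(F,\Z(2))\otimes\Q_\ell/\Z_\ell$ embeds in $H^0(F,\Q_\ell/\Z_\ell(2))$, which is
finite. Hence it vanishes, and $H^0(F,\Z(2))$ is $\ell$-divisible.
\end{proof}

\noindent\textit{The duality involution.}~~Let $\psi$ be the involution of $K(R)$
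induced by $P\mapsto P^\vee$. In the next two lemmas, $R$ is a strict henselization
of a local ring of a smooth $\Z$-scheme, and $p\ge0$ is its residue characteristic.

\begin{lemma}\label{lem:sign}
The involution $\psi$ acts on $N(R)$ by $-1$.
\end{lemma}

\begin{proof}
The involution is induced by the stable Adams operation $\psi^{-1}$ of $\KGL$ over
$\Z$ (see \cite{Ri}), and so it preserves the slice filtration. It fixes the unit,
and the unit induces an isomorphism on zeroth slices \cite{Ba}. Thus it is the
identity on $s_0\KGL$. It takes the Bott class $\beta=1-[\mathcal O(-1)]$ to
$1-[\mathcal O(1)]=-\beta$, and $\beta^n$ identifies $s_n\KGL$ with a twist of
$s_0\KGL$. Hence it acts on $\Z(n)$ by $(-1)^n$. Now take $n=3$.
\end{proof}

Let $\calC$ be the class of torsion abelian groups whose $p$-primary part has finite
exponent. If $p=0$, this means all torsion groups. It is a Serre class, and it is
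stable under $\otimes$ and $\Tor$ with arbitrary groups.

\begin{lemma}\label{lem:dual}
The image of $(\psi-1)K_3(R)$ in $K_3^{\ind}(R)$ belongs to $\calC$.
\end{lemma}

\begin{proof}
Put $T=R^*$ and $G=\GL_2(R)$. If $p>0$, then $p$ is a prime element of $R$, so the
only roots of unity of $p$-power order in $R$ are among $\pm1$. Thus $T_{\rm tors}$
has finite $p$-primary part. In particular $\Tor(T,T)$ and the reduced homology of
$T_{\rm tors}$ lie in $\calC$.

The first two stable stems are $\Z/2$. By the Atiyah--Hirzebruch spectral sequence,
for every connected pointed space $Y$ the Hurewicz map
\begin{equation}\label{eq:hur}
\pi_i^s(Y)\longrightarrow H_i(Y,\Z),\qquad 1\le i\le3,
\end{equation}
is an isomorphism modulo $\calC$.

A virtual representation $\xi$ of rank zero of a group $H$ over $R$ defines a map
$\Sigma^\infty BH\to K(R)$, and so a homomorphism
$$\xi_*:\pi_3^s(BH)\longrightarrow K_3(R).$$
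It is additive in $\xi$, and $\psi\circ\xi_*=(\xi^\vee)_*$. Let $E$ and $L$ be the
standard representations of $G$ and $T$.

\textit{Step 1: $(E-2)_*$ is surjective modulo $\calC$.} The tautological map
$\pi_3^s(B\GL(R))\to K_3(R)$ is onto, since the composite
$$K_3(R)=\pi_3(B\GL(R)^+)\to\pi_3^s(B\GL(R)^+)=\pi_3^s(B\GL(R))\to K_3(R)$$
is the identity. The residue field of $R$ is infinite. So by Nesterenko--Suslin
\cite{NS}, we have $H_3(\GL_3(R))=H_3(\GL(R))$, and this group is generated by the
images of $H_3(G)$ and of $H_3(T^3)$, where $T^3$ is the diagonal subgroup. By
\eqref{eq:hur}, the images of $(E-2)_*$ and of $(L_1+L_2+L_3-3)_*$ generate $K_3(R)$
modulo $\calC$. Here $L_1,L_2,L_3$ are the coordinate characters of $T^3$. By
additivity the second image lies in that of $(L-1)_*$. This in turn lies in the
image of $(E-2)_*$, by the inclusion $\GL_1\subset\GL_2$.

\textit{Step 2: modulo $\calC$, the image of $(L-1)_*$ is decomposable.} The map
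$T\to T/T_{\rm tors}$ is a homology isomorphism modulo $\calC$, and the homology of a
torsion free abelian group is its exterior algebra. Hence modulo $\calC$, the group
$\pi_3^s(BT)$ is generated by the top cells of the maps $(S^1)^3\to BT$ given by
triples $a,b,c\in T$. Here we use the stable splitting of $(S^1)^3$ into spheres.
Such a map pulls $L-1$ back to $L_aL_bL_c-1$, where $L_a,L_b,L_c$ come from the three
circles. This is the sum of the seven products of distinct factors among $L_a-1$,
$L_b-1$ and $L_c-1$. Only the triple product is nonzero on the top cell, and it gives
$\{a,b,c\}$.

\textit{Step 3: the same holds for the map}
$$\mu:\pi_3^s(BG\wedge BT)\longrightarrow K_3(R)$$
\textit{given by the external product of $E-2$ and $L-1$.} The group
$\operatorname{SL}_2(R)$ is perfect, so $H_1(G)=T$. By the K\"unneth formula,
$$\bigl(H_2(G)\otimes H_1(T)\bigr)\oplus\bigl(H_1(G)\otimes H_2(T)\bigr)
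\longrightarrow H_3(BG\wedge BT)$$
has cokernel $\Tor(T,T)$, which lies in $\calC$. By \eqref{eq:hur}, the products
$\pi_i^s(BG)\cdot\pi^s_{3-i}(BT)$ for $i=1,2$ generate $\pi_3^s(BG\wedge BT)$ modulo
$\calC$. They are sent by $\mu$ into $K_1(R)\cdot K_2(R)=K_3^{\rm dec}(R)$.

\textit{Step 4.} Let $\delta=\det^{-1}:G\to T$. As $E$ has rank two,
$E^\vee\cong E\otimes\delta^*L$. Therefore
$$E^\vee-E=(E-2)(\delta^*L-1)+2(\delta^*L-1).$$
On $\pi_3^s(BG)$ the left side induces $(\psi-1)\circ(E-2)_*$. The first term on the
right factors through $\mu$, and the second through $(L-1)_*$. The lemma follows from
Steps 1--3.
\end{proof}

\begin{prop}\label{prop:K3}
For every strictly henselian local ring $A$, we have $N(A)=K_3^{\rm dec}(A)$. Hence
$$K_3^{\ind}(A)\cong H^1(A,\Z(2)).$$
\end{prop}

\begin{proof}
A map from a smooth $\Z$-algebra to $A$ factors canonically through a strict
henselization $R$ of that algebra. So $\Z(3)(A)$ is a colimit of the complexes
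$\Z(3)(R)$. These lie in degrees $\le3$, and thus $H^3(A,\Z(3))$ is generated by the
images of the groups $H^3(R,\Z(3))$. We may therefore assume that $A=R$.

Put $Q=N(R)/K_3^{\rm dec}(R)$. By Lemma \ref{lem:sign}, $2N(R)\subset(\psi-1)K_3(R)$.
So $Q\in\calC$ by Lemma \ref{lem:dual}. On the other hand, by \eqref{eq:K3},
$$Q=H^3(R,\Z(3))/(S+S'),$$
where $S$ is generated by symbols and $S'$ is the image of $H^0(R,\Z(2))$.

Let $\ell\ne p$ be a prime. The complex $\Z(3)(R)/\ell$ is concentrated in degree
$0$, so $H^3(R,\Z(3))$ is uniquely $\ell$-divisible. The group $S$ is
$\ell$-divisible because $R^*$ is, and $S'$ is $\ell$-divisible by
Lemma \ref{lem:generic}(2). Hence $Q$ has no $\ell$-torsion.

If $p=0$, this shows that $Q=0$. If $p>0$, it shows that $Q$ is killed by a power of
$p$. But $H^3(R,\Z(3))/p$ is generated by symbols, by Theorems \ref{thm:bouis}(3) and
\ref{thm:BM}. So $Q=pQ$, and again $Q=0$.
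\end{proof}

\begin{cor}
If $A$ is a strictly henselian regular local ring with fraction field $F$, then
$K_3^{\ind}(A)\cong K_3^{\ind}(F)$. In particular, every element of the kernel of
$K_3(A)\to K_3(F)$ is a sum of symbols.
\end{cor}

\begin{proof}
The group $H^3(F,\Z(3))$ is generated by symbols \cite{NS}, so
$K_3^{\ind}(F)=H^1(F,\Z(2))$ by \eqref{eq:K3}. Now apply Proposition \ref{prop:K3} and
Lemma \ref{lem:generic}.
\end{proof}

\noindent\textit{The comparison.}~~By \eqref{eq:loc} and \eqref{eq:loop} we have maps
$$\omega_n:\varinjlim_BK_n'(Y_B)\longrightarrow K_n(W,Z)=K_{n+1}(A).$$

\begin{lemma}\label{lem:omega}
Let $A$ be a strictly henselian regular local ring. Then $\omega_1$ is surjective,
and the image of $\omega_2$ is $N(A)$.
\end{lemma}

\begin{proof}
The push-forward $K_n(A)\to K_n(W,Z)$ along the section $t=b$ is $K_*(A)$-linear. So
it is multiplication by the class of that section in $K_0(W,Z)=A^*$. The section is
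the divisor of $t-b$, whose values on $Z$ are $-b$ and $1-b$. Its class is therefore
$(1-b^{-1})^{\pm1}$. The elements $1-b^{-1}$ run through all exceptional units, and
these generate $A^*$ because the residue field is infinite. Thus the image of
$\omega_n$ contains $A^*\cdot K_n(A)$. So $\omega_1$ is onto, and by
Proposition \ref{prop:K3} the image of $\omega_2$ contains $N(A)$.

The sections may meet, so $K_2'(Y_B)$ need not be generated by classes coming from
them. Over the fraction field $F$, however, $Y_B$ is a disjoint union of rational
points. Hence the image of $\omega_2$ maps into $K_3^{\rm dec}(F)$, and so to zero in
$H^1(F,\Z(2))$. By Lemma \ref{lem:generic} it maps to zero in $H^1(A,\Z(2))$. By
\eqref{eq:K3} it lies in $N(A)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a connected regular scheme with generic point $\eta:\Spec F\to X$.

(1) There is a natural isomorphism $\Z(2,X)\cong\tau_{\ge1}\Z(2)_X$. The sheaves
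$\calH^1$ and $\calH^2$ of this complex are the sheafifications of $K_3^{\ind}$ and
$K_2$.

(2) Let $M_i=H^i(F^{\rm sep},\Z(2))$. For $i\le0$ the sheaf $\eta_*M_i$ is injective
and uniquely divisible, and there is a (non-canonical) splitting
$$\Z(2)_X\cong\Z(2,X)\oplus\bigoplus_{i\le0}\eta_*M_i[-i].$$
\end{thm}

\begin{proof}
(1) Let $\mathbf K$ be the sheaf of K-theory spectra on $X_{\et}$. Let $\mathbf Y$ and
$\mathbf U$ be the sheafifications of $\varinjlim_B K'(Y_B)[1]$ and $\varinjlim_BK(W-Y_B,Z)$. By \eqref{eq:loc} and
\eqref{eq:loop} there is a cofibre sequence
$$\mathbf U\longrightarrow\mathbf Y\longrightarrow\mathbf K,$$
and $\Z(2,X)$ is the complex $\pi_2\mathbf U\to\pi_2\mathbf Y$. The map
$\pi_2\mathbf Y\to\pi_2\mathbf K$ is onto by Lemma \ref{lem:omega}. Therefore
$\mathbf K\langle2\rangle$ is the cofibre of
$\mathbf U\langle2\rangle\to\mathbf Y\langle2\rangle$. Projecting these two spectra
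to their lowest homotopy sheaves and taking cofibres, we get a map
$$\alpha:\mathbf K\langle2\rangle\longrightarrow\Z(2,X)[4].$$
By the long exact sequences, $\alpha$ is bijective on $\pi_2$ and surjective on
$\pi_3$. Its kernel on $\pi_3$ is the image of $\pi_3\mathbf Y$.

By Theorem \ref{thm:bouis}(2), the motivic filtration gives a second map
$$\alpha':\mathbf K\langle2\rangle\longrightarrow(\tau_{\ge1}\Z(2)_X)[4].$$
By \eqref{eq:K3} it too is bijective on $\pi_2$ and surjective on $\pi_3$. Its kernel
on $\pi_3$ is the sheaf $\calD$ with stalks $N(A)$. Lemma \ref{lem:omega} says that
the two kernels agree. Let $\mathbf P$ be the Postnikov truncation of
$\mathbf K\langle2\rangle$ which keeps $\pi_2$ and $\pi_3$. Then $\alpha$ and
$\alpha'$ identify both targets, as sheaves of spectra, with the cofibre of
$\calD[3]\to\mathbf P$.

Sheaves of spectra with two adjacent homotopy sheaves are the same as Picard stacks.
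By Deligne \cite[\S1.4]{De}, the derived category of complexes with two adjacent
cohomology sheaves is the full subcategory of strictly commutative Picard stacks. So
the equivalence just constructed is an isomorphism in the derived category. The
description of the cohomology sheaves follows from Proposition \ref{prop:K3}.

(2) Let $i\le0$. The module $M_i$ is uniquely divisible by
Lemma \ref{lem:generic}(2). Discrete Galois modules over $\Q$ form a semisimple
category, so $M_i$ is injective. As $\eta^*$ is exact, $\eta_*M_i$ is injective too.
Let $A$ be a strict henselization of $X$, with fraction field $F'$. By the transfer,
the stalk of $\eta_*M_i$ at $A$ is $H^i(F',\Z(2))$. Lemma \ref{lem:generic}(1) then
gives $\calH^i(\Z(2)_X)\cong\eta_*M_i$.

For an injective sheaf $I$ and any complex $C$, maps $C\to I[-i]$ in the derived
category are the same as maps $\calH^i(C)\to I$. So we obtain a map
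$$\Z(2)_X\longrightarrow\tau_{\ge1}\Z(2)_X\oplus\prod_{i\le0}\eta_*M_i[-i].$$
The product is the complex with terms $\eta_*M_i$ and zero differential, so it is also
the sum. The map is bijective on each cohomology sheaf.
\end{proof}

\noindent\textbf{Remark.}~~It follows that $\Z(2)_X\cong\Z(2,X)$ if and only if the
Beilinson--Soul\'e Conjecture holds in weight two for the field $F^{\rm sep}$. It also
follows that there is a product
$$\G_m[-1]\otimes^L\G_m[-1]\longrightarrow\Z(2)_X\longrightarrow\Z(2,X)$$
which induces the Steinberg symbol on $\calH^2$.

\section{Comparison between Lichtenbaum's Complex and Sato's Complex}

\noindent\textit{Kummer sequences.}

\begin{thm}\label{thm:kummer}
Let $X$ be a regular scheme and $p$ any prime. There is a distinguished triangle
$$\Z(2,X)\xrightarrow{\ p^r\ }\Z(2,X)\longrightarrow\Z/p^r(2)_X\longrightarrow.$$
The third term is $\mu_{p^r}^{\otimes2}$ if $p$ is invertible on $X$, and
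$W_r\Omega^2_{X,\log}[-2]$ if $p=0$ on $X$. It is $\mathfrak T_r(2)_X$ if $X$ satisfies
the semi-stability condition of \cite[Condition 4.1.2]{Sa}.
\end{thm}

\begin{proof}
The cohomology sheaves of $\tau_{\le0}\Z(2)_X$ are uniquely divisible. So by
Theorem \ref{thm:main} the map $\Z(2)_X/p^r\to\Z(2,X)/p^r$ is an isomorphism.
Sheafifying Theorem \ref{thm:bouis}(3) gives
$\Z(2)_X/p^r\cong\tau_{\le2}\Z/p^r(2)_X$. Theorem \ref{thm:BM} removes the truncation
and gives the three descriptions.
\end{proof}

\noindent\textit{Hilbert's Theorem 90.}~~We write $\underline K_2$ for the Zariski
sheaf associated with $K_2$.

\begin{thm}\label{thm:H90}
(1) For a regular local ring $A$, the map
$$H^i(A,\Z(2))\longrightarrow H^i_{\et}(\Spec A,\Z(2)_{\Spec A})$$
is bijective for $i\le3$.

(2) Let $X$ be a connected regular scheme with function field $F$. Then
$R^1\epsilon_*\Z(2,X)$ is the constant sheaf $K_3^{\ind}(F)$, and
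$$R^2\epsilon_*\Z(2,X)=\underline K_2,\qquad R^3\epsilon_*\Z(2,X)=0.$$
The groups $H^i_{\et}(X,\Z(2,X))$ for $i=1,2,3$ are, respectively,
$$K_3^{\ind}(F),\qquad H^0_{\Zar}(X,\underline K_2),\qquad
H^1_{\Zar}(X,\underline K_2).$$
\end{thm}

\begin{proof}
(1) Let $C$ be the cone of $\Z(2)(A)\to R\Gamma_{\et}(\Spec A,\Z(2)_{\Spec A})$. By
Theorem \ref{thm:main}(2), the coefficients are the sum of a bounded complex and a
complex of $\Q$-vector spaces. So their cohomology commutes with $\otimes\Q$. Rational
K-theory of regular schemes satisfies \'etale descent \cite[Theorem 2.15]{Th}, and
therefore so does its summand of weight two. Hence the groups $H^i(C)$ are torsion.

For any prime $\ell$, Theorems \ref{thm:bouis}(3) and \ref{thm:kummer} give
$$C/\ell\cong\tau_{\ge3}R\Gamma_{\et}(\Spec A,\Z/\ell(2)).$$
So $H^i(C)$ has no $\ell$-torsion for $i\le3$, and it vanishes in this range.

(2) The sheaves $\eta_*M_i$ are injective and are placed in degrees $\le0$. Hence
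$R^i\epsilon_*\Z(2,X)=R^i\epsilon_*\Z(2)_X$ for $i\ge1$. For $i\le3$, the stalk of the
right side at a local ring $A$ of $X$ is $H^i(A,\Z(2))$ by (1). This group is
$K_3^{\ind}(F)$ for $i=1$ by Lemma \ref{lem:generic}, it is $K_2(A)$ for $i=2$, and it
is zero for $i=3$. The last assertion follows from the Leray spectral sequence,
because a constant sheaf on an irreducible space is flasque.
\end{proof}

\section{Comparison between Lichtenbaum's Complex and Bloch's Complex}

In this section $X$ is regular and connected, of finite type and of dimension $d$ over
a perfect field or over $D$.

\medskip
\noindent\textit{Bloch's cycle complex.}~~Let $\Z^c_X(n)$ be the complex of \'etale
sheaves which has the cycles $z_n(\_,-i-2n)$ in degree $i$, and let $\Z^c_X=\Z^c_X(0)$
\cite{Ge2}. Put
$$\mathcal Z=\Z^c_X(d-2)[-2d].$$
At a strict henselization $A$ of $X$ with fraction field $F'$, the stalk of
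$\calH^i(\mathcal Z)$ is $CH^2(A,4-i)$. It is computed by the niveau spectral sequence
(see \cite[\S2]{Zh}), whose terms are the groups $CH^{2-c}(k(x),m)$ for points $x$ of
codimension $c$. For $c\ge1$ these vanish unless $(c,m)$ is $(1,1)$ or $(2,0)$. So the
stalk is $H^i(F',\Z(2))$ for $i\le1$. For $i=2,3,4$ it is the cohomology of the
Gersten complex
\begin{equation}\label{eq:gersten}
K_2(F')\xrightarrow{\ \partial\ }\bigoplus_{x\in(\Spec A)^{(1)}}k(x)^*
\longrightarrow\bigoplus_{x\in(\Spec A)^{(2)}}\Z.
\end{equation}

\begin{thm}[Li, {\cite[Theorem 3.1]{Li}}]\label{thm:li}
For every regular local ring $A$ with fraction field $F'$, the map
$K_2(A)\to K_2(F')$ is an isomorphism onto the kernel of the tame symbol $\partial$.
\end{thm}

\begin{thm}\label{thm:bloch}
There are isomorphisms
$$\Z(2)_X\cong\tau_{\le2}\mathcal Z,\qquad
\Z(2,X)\cong\tau_{\ge1}\tau_{\le2}\mathcal Z.$$
If $d=2$, then $\tau_{\le2}\mathcal Z=\mathcal Z$.
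\end{thm}

\begin{proof}
By Theorem \ref{thm:bouis}(1), the complexes $\Z(2)_X$ and $\mathcal Z$ agree at the
generic point. So $\Z(2)_X$ and $\tau_{\le2}\mathcal Z$ both map to
$$\mathcal R=\tau_{\le2}R\eta_*\Z(2)_{\Spec F}.$$
The stalk of $\mathcal R$ at $A$ is $\Z(2)(F')$, by Theorem \ref{thm:H90}(1) for
fields. Both maps are bijective on $\calH^i$ for $i\le1$ and injective on $\calH^2$.
For the first map this is Lemma \ref{lem:generic}, and for the second it is the
computation above. By Theorem \ref{thm:li} they have the same image $\mathcal I$ in
$\calH^2(\mathcal R)$. So both complexes are the fibre of
$$\mathcal R\longrightarrow(\calH^2(\mathcal R)/\mathcal I)[-2].$$
This gives the first isomorphism, and Theorem \ref{thm:main} gives the second.

Let $\dim A\le2$. The cohomology groups of \eqref{eq:gersten} at its last two terms
are $E_2^{1,-2}$ and $E_2^{2,-2}$ in Quillen's spectral sequence for $A$. The first
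supports no differential and receives none. The second could only receive one from
$E_2^{0,-1}=A^*$, which consists of permanent cycles. So they are subquotients of the
kernels of $K_1(A)\to K_1(F')$ and $K_0(A)\to K_0(F')$, and these kernels are zero.
\end{proof}

\noindent\textit{Spiess' complex and duality.}~~For a surface $X$, Spiess' complex
$\calK_X$ is obtained by splicing $\eta_*\Z(2,\Spec F)$ with the complex
$$\bigoplus_{x\in X^{(1)}}i_{x*}\G_m\longrightarrow\bigoplus_{x\in X^{(2)}}i_{x*}\Z$$
along the tame symbol \cite{Sp}. We place it in degrees $[-3,0]$.

\begin{cor}\label{cor:spiess}
Let $d=2$.

(1) We have $\Z(2,X)[4]\cong\calK_X$, and $\calK_X$ is a direct summand of $\Z^c_X$.

(2) Suppose that the base is a finite field or the ring of integers of a number field.
For every constructible sheaf $\calF$ on $X$, there are perfect pairings of finite
groups
$$H^i_c(X_{\et},\calF)\times\Ext_X^{6-i}(\calF,\Z(2,X))\longrightarrow\Q/\Z.$$
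\end{cor}

\begin{proof}
By Theorem \ref{thm:bloch} we have $\Z^c_X\cong\Z(2)_X[4]$, and by Zhong
\cite[Theorem 1.2]{Zh} we have $\tau_{\ge-3}\Z^c_X\cong\calK_X$. So (1) follows from
Theorem \ref{thm:main}.

Geisser \cite[\S5 and \S7]{Ge2} constructs perfect pairings of finite groups between
$H^i_c(X_{\et},\calF)$ and $\Ext_X^{2-i}(\calF,\Z^c_X)$. A torsion sheaf has no nonzero
$\Ext$ groups with values in the uniquely divisible injective sheaves $\eta_*M_i$. So
Theorem \ref{thm:main}(2) gives
$\Ext_X^{2-i}(\calF,\Z^c_X)=\Ext_X^{6-i}(\calF,\Z(2,X))$, which proves (2).
\end{proof}

\end{document}
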